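\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[textwidth=500pt,textheight=650pt,centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\Pbold}{\mathbb{P}}
\newcommand{\Tcal}{\mathcal{T}}

\title{Spatial moments by submultiplicativity: \\
critical contact process, oriented percolation \\
and lattice trees in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakai and Slade proved diffusive upper bounds on every spatial moment of three
critical spread-out models: the contact process and oriented percolation in
spatial dimensions $d>4$, and lattice trees in dimensions $d>8$. They started
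from the known bounds on the zeroth and second moments, and reached the higher
moments through the lace expansion. We give a short elementary proof of their
theorems from the same two bounds. The proof is a single induction on time,
based on the inequality $\tau_{u+v}\le\tau_u*\tau_v$ for the two-point function.
It is the same for all three models, and it works directly in continuous time.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Above their upper critical dimensions, the critical spread-out contact process,
oriented percolation and lattice trees are described on large scales by
super-Brownian motion \cite{HS10,HS03,Holm08}. Holmes and Perkins \cite{HP}
gave a criterion for this description to extend to the range of the model.
One of their hypotheses calls for a diffusive bound on a spatial moment of some
order greater than four. If $\tau_t(x)$ is the critical two-point function at
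time $t$, then the moments in question are
\begin{equation}
  M_s(t)=\sum_{x\in\Zd}|x|^s\tau_t(x)\qquad(s\ge0),
\end{equation}
where $|\cdot|$ is the Euclidean norm and $0^0=1$. A diffusive bound is one of
the form $M_s(t)=O(t^{s/2})$.

The zeroth and second moments were understood much earlier
\cite{HS03,HS04,Holm08}: for each of the three models there are
$A_0,A_2\in(0,\infty)$ such that
\begin{equation}\label{e:input}
  \lim_{t\to\infty}M_0(t)=A_0,\qquad \lim_{t\to\infty}t^{-1}M_2(t)=A_2.
\end{equation}
These limits alone do not control higher moments. For example, an extra mass
$t^{-2}$ at distance $t$ from the origin would preserve \eqref{e:input} and add
$t^4$ to $M_6(t)$. Higher moments were treated for oriented percolation by Chen
and Sakai \cite{CS11}, and for lattice trees up to order six in \cite{HP}.
Sakai and Slade \cite{SS19} then bounded all moments for all three models.
Their proof, which is the simplest that we know of, is an induction on the order
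of the moment. Each step passes through weighted diagrammatic estimates on the
lace expansion coefficients, bounds on derivatives of generating functions, and
a Tauberian theorem. For the contact process, time is discretised and all
estimates must be uniform in the mesh.

In this paper, we deduce the three theorems of \cite{SS19} from \eqref{e:input}
and the elementary inequality
\begin{equation}\label{e:sub}
  \tau_{u+v}(x)\le(\tau_u*\tau_v)(x)=\sum_{y\in\Zd}\tau_u(y)\tau_v(x-y).
\end{equation}
Like \cite{SS19}, we quote the cases $s=0,2$, whose published proofs use the
lace expansion. None of the steps listed above is needed, nor is any bound on
$\sup_x\tau_t(x)$.

The obstacle to using \eqref{e:sub} is that each application loses a constant
factor, since the total mass of $\tau_t$ can exceed $1$. We get around this by
going straight to a moment of very high order $r$. When time is cut in two,
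the loss in the leading term does not depend on $r$, whereas the gain from the
diffusive scaling is exponential in $r$. The lower moments then follow by
interpolation.

Bounding moments by halving time is a classical idea for sums of weakly dependent
random variables. It appears in Doob \cite[Chapter~V, \S7]{Doob53} and
Ibragimov \cite{Ibra62}; see \cite{MP13} for later developments, and
\cite[Section~6.1]{KPZ26} for a recent bootstrap of high moments under time
doubling in another setting. The inequality \eqref{e:sub} is standard. It is
used in \cite[Lemma~3.4]{SS19}, also with time cut in half, to turn weighted
$\ell_1$ bounds into weighted $\ell_\infty$ bounds. For self-avoiding walk,
submultiplicativity is combined with the analogue of \eqref{e:input} to prove
tightness \cite[Section~6.6]{MS93}. A convolution inequality also drives the
recent approach of \cite{DMPS26} to the decay of near-critical two-point
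functions. Our contribution is the observation that the halving argument
tolerates the loss of mass in \eqref{e:sub}, and therefore gives the results of
\cite{SS19}.

We work in the setting of \cite{SS19}. Fix a bounded, almost everywhere
continuous probability density $h$ on $\R^d$ which has the symmetries of $\Zd$
and moments of every order. For $L\ge1$, the step distribution is given by
$D(0)=0$ and
\begin{equation}
  D(x)=\frac{h(x/L)}{\sum_{y\in\Zd\setminus\{0\}}h(y/L)}\qquad(x\ne0).
\end{equation}
We write $\Z_+=\{0,1,2,\ldots\}$. It is part of the setting
\cite[(1.3)]{SS19} that
\begin{equation}\label{e:Dmom}
  m_r=\sum_{x\in\Zd}|x|^rD(x)<\infty\qquad(r\in\Z_+).
\end{equation}
Constants may depend on $h$ and $d$. The restrictions on $d$ and $L$ in the
theorems below serve only to make the quoted results available. Our own argument
has no small parameter, so it also reduces the nearest-neighbour problem, which
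was left aside in \cite{SS19}, to the cases $s=0,2$.

\subsection{Oriented percolation}

Let $0\le p\le\|D\|_\infty^{-1}$. For $x,y\in\Zd$ and $n\in\Z_+$, declare the
directed bond from $(x,n)$ to $(y,n+1)$ to be occupied with probability
$pD(y-x)$, independently of all other bonds. We write
$(x,m)\longrightarrow(y,n)$ if a directed path of occupied bonds, possibly of
length zero, leads from $(x,m)$ to $(y,n)$. Let $p_c$ be the supremum of those
$p$ for which $\sum_{x,n}\Pbold_p((0,0)\longrightarrow(x,n))$ is finite, and set
\begin{equation}
  \tau_n(x)=\Pbold_{p_c}\big((0,0)\longrightarrow(x,n)\big).
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{SS19}}]\label{thm:op}
For each $d>4$ there exists $L_0(d)$ with the following property. If
$L\ge L_0(d)$ and $s\ge0$, then for some finite $c_s=c_s(L)$,
\begin{equation}
  \sum_{x\in\Zd}|x|^s\tau_n(x)\le c_sn^{s/2}\qquad(n\in\Z_+).
\end{equation}
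\end{theorem}

The earlier result that we use for this model is due to van der Hofstad and Slade
\cite[Theorem~1.1]{HS03}: the limits \eqref{e:input} hold when $d>4$ and
$L\ge L_0(d)$.

\subsection{Contact process}

In the contact process with parameter $p>0$, an infected site $y\in\Zd$ recovers
at rate $1$, and transmits the infection to $x$ at rate $pD(x-y)$. We write
$C_t$ for the infected set at time $t\in[0,\infty)$, starting from $C_0=\{0\}$.
Let $p_c$ be the supremum of those $p$ for which
$\sum_x\int_0^\infty\Pbold_p(x\in C_t)\,\mathrm{d}t$ is finite, and set
\begin{equation}
  \tau_t(x)=\Pbold_{p_c}(x\in C_t).
\end{equation}

\begin{theorem}[{\cite[Theorem~1.2]{SS19}}]\label{thm:cp}
For each $d>4$ there exists $L_0(d)$ with the following property. If
$L\ge L_0(d)$ and $s\ge0$, then for some finite $c_s=c_s(L)$,
\begin{equation}
  \sum_{x\in\Zd}|x|^s\,\Pbold_{p_c}(x\in C_t)\le c_s(1\vee t)^{s/2}
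  \qquad(t\ge0).
\end{equation}
\end{theorem}

Here we use the result of van der Hofstad and Sakai \cite[Theorem~1.1]{HS04}
that, when $d>4$ and $L\ge L_0(d)$, the limits \eqref{e:input} hold at the
(finite) critical point.

\subsection{Lattice trees}

For this model $h$ is taken to vanish outside $[-\frac12,\frac12]^d$, as in
\cite{SS19}. By a lattice tree we mean a finite tree, possibly a single vertex,
whose vertices lie in $\Zd$ and whose bonds $\{x,y\}$ obey
$0<\|x-y\|_\infty\le L$. The weight of a tree $T$ and the one-point function are
\begin{equation}
  W_p(T)=\prod_{\{x,y\}\in T}pD(x-y),\qquad g_p=\sum_{T\ni0}W_p(T),
\end{equation}
where the product is over bonds. Let $p_c$ be the radius of convergence of the
power series $g_p$. Let $\Tcal_n(y,x)$ be the set of lattice trees in which $y$
and $x$ are vertices joined by a path of exactly $n$ bonds, and set
\begin{equation}
  \tau_n(x)=\sum_{T\in\Tcal_n(0,x)}W_{p_c}(T).
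\end{equation}

\begin{theorem}[{\cite[Theorem~1.3]{SS19}}]\label{thm:lt}
For each $d>8$ there exists $L_0(d)$ with the following property. If
$L\ge L_0(d)$ and $s\ge0$, then for some finite $c_s=c_s(L)$,
\begin{equation}
  \sum_{x\in\Zd}|x|^s\tau_n(x)\le c_sn^{s/2}\qquad(n\in\Z_+).
\end{equation}
\end{theorem}

We use two earlier results, both valid when $d>8$ and $L\ge L_0(d)$. Hara and
Slade \cite{HS90} proved that $g_{p_c}<\infty$, and Holmes
\cite[Theorem~3.7]{Holm08} proved \eqref{e:input}.

\subsection{Asymptotic formulas}

In \cite[Section~1.5]{SS19}, the upper bounds are turned into limits by means of
the convergence results of \cite{HP}. One can also use the central limit theorem
for the two-point function. Along with \eqref{e:input}, the theorems just quoted
from \cite{HS03,HS04,Holm08} give
\begin{equation}\label{e:clt}
  \lim_{t\to\infty}\sum_{x\in\Zd}\tau_t(x)e^{ik\cdot x/\sqrt t}
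  =A_0\exp\Big(-\frac{A_2|k|^2}{2dA_0}\Big)\qquad(k\in\R^d).
\end{equation}
We need \eqref{e:clt} only for the next corollary, in which $Z$ is a standard
Gaussian vector in $\R^d$.

\begin{cor}
Under the hypotheses of any one of Theorems~\ref{thm:op}--\ref{thm:lt},
\begin{equation}
  \lim_{t\to\infty}t^{-s/2}M_s(t)
  =A_0\Big(\frac{A_2}{dA_0}\Big)^{s/2}E[|Z|^s]\qquad(s\ge0).
\end{equation}
\end{cor}

\begin{proof}
Let $X_t$ have law $\tau_t/M_0(t)$. By \eqref{e:clt}, $X_t/\sqrt t$ converges in
distribution to $(A_2/(dA_0))^{1/2}Z$. Its absolute moment of order $s+1$ stays
bounded as $t\to\infty$, by the relevant theorem and since $M_0(t)\to A_0>0$.
Its absolute moment of order $s$ therefore converges, by uniform integrability.
\end{proof}

\section{Sufficient condition on two-point function}

All three theorems are instances of the following proposition.

\begin{prop}\label{prop:main}
Let $I=\Z_+$ or $I=[0,\infty)$. Suppose that the functions
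$\tau_t:\Zd\to[0,\infty)$, $t\in I$, satisfy:
\begin{enumerate}
\item[\rm(i)] $\tau_{u+v}\le\tau_u*\tau_v$ for all $u,v\in I$;
\item[\rm(ii)] for each $r\in\Z_+$, the function $M_r$ is bounded on bounded
subsets of $I$;
\item[\rm(iii)] $M_0(t)=O(1)$ and $M_2(t)=O(t)$ as $t\to\infty$.
\end{enumerate}
Then for each real $s\ge0$ there is a finite $c_s$ such that
$M_s(t)\le c_s(1\vee t)^{s/2}$ for all $t\in I$.
\end{prop}

\begin{proof}
By (ii), (iii) and the Cauchy--Schwarz inequality $M_1^2\le M_0M_2$, there is a
$K\ge1$ such that
\begin{equation}\label{e:K}
  M_0(t)\le K,\qquad M_1(t)\le K(1\vee t)^{1/2}\qquad(t\in I).
\end{equation}
For $r\ge1$ and $0\le s\le r$, H\"older's inequality gives
\begin{equation}\label{e:Holder}
  M_s(t)\le M_0(t)^{1-s/r}M_r(t)^{s/r}\le KM_r(t)^{s/r}.
\end{equation}
It is therefore enough to bound $M_r$ for all large integers $r$. Fix any integer
$r\ge2$ with
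\begin{equation}\label{e:r}
  4K(2/3)^{r/2}\le1.
\end{equation}
By (ii), we can choose $B\ge2^rK$ so that
\begin{equation}\label{e:IH}
  M_r(t)\le B^r(1\vee t)^{r/2}
\end{equation}
for all $t<2$. We prove \eqref{e:IH} for all $t\in I$ by induction on
$\lfloor t\rfloor$.

Let $t\ge2$. Write $t=u+v$ with $u,v\in I\cap[1,2t/3]$, by taking $u=v=t/2$ in
continuous time, and $u=\lfloor t/2\rfloor$, $v=\lceil t/2\rceil$ in discrete
time. Since $u,v\le t-1$, the induction hypothesis applies at both times. Let
$\ell=(2t/3)^{1/2}$. For $w\in\{u,v\}$, it follows from \eqref{e:K},
\eqref{e:IH} and \eqref{e:Holder} that
\begin{equation}\label{e:four}
  M_0(w)\le K,\qquad M_1(w)\le K\ell,\qquad M_r(w)\le(B\ell)^r,\qquad
  M_{r-1}(w)\le K(B\ell)^{r-1}.
\end{equation}
For $a,b\ge0$ and $1\le j\le r-1$ we have
$a^jb^{r-j}\le ab(a\vee b)^{r-2}\le a^{r-1}b+ab^{r-1}$. Hence, by the binomial
theorem,
\begin{equation}\label{e:binom}
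  (a+b)^r\le a^r+b^r+2^r(a^{r-1}b+ab^{r-1}).
\end{equation}
We apply (i), then \eqref{e:binom}, and then \eqref{e:four}, to obtain
\begin{align}
  M_r(t)&\le\sum_{x,y\in\Zd}(|x|+|y|)^r\tau_u(x)\tau_v(y)\nonumber\\
  &\le M_r(u)M_0(v)+M_0(u)M_r(v)
    +2^r\big(M_{r-1}(u)M_1(v)+M_1(u)M_{r-1}(v)\big)\nonumber\\
  &\le2K(B\ell)^r\Big(1+\frac{2^rK}{B}\Big).
\end{align}
Since $B\ge2^rK$, the last line is at most $4K(2/3)^{r/2}B^rt^{r/2}$. By
\eqref{e:r}, this is at most $B^rt^{r/2}$, and the induction is advanced.
\end{proof}

For each of the three models, (iii) follows from \eqref{e:input}, with an $L_0$
that does not depend on $s$. In discrete time, the bounds claimed for $n=0$ are
trivial, because $\tau_0$ is finite and supported at the origin. Thus only (i)
and (ii) remain to be checked.

\section{Oriented percolation and contact process: proof of
Theorems~\ref{thm:op}--\ref{thm:cp}}

We treat the two models together, using the graphical representation of the
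contact process (see, e.g., \cite[Section~2.1]{HS04}). On $\Zd\times[0,\infty)$,
independent Poisson processes place recovery marks at each site at rate $1$, and
arrows from $y$ to $x$ at rate $p_cD(x-y)$. We write
$(y,u)\longrightarrow(x,t)$ if one can travel from $(y,u)$ to $(x,t)$ by moving
forward in time and following finitely many arrows, without meeting a recovery
mark. Then, for both models, $\tau_t(x)$ is the probability that
$(0,0)\longrightarrow(x,t)$.

\begin{proof}[Proof of Theorems~\ref{thm:op}--\ref{thm:cp}]
(i) If $(0,0)\longrightarrow(x,u+v)$, then there is a $y\in\Zd$ such that
$(0,0)\longrightarrow(y,u)$ and $(y,u)\longrightarrow(x,u+v)$. For fixed $y$,
these two events are determined by the configuration before and after time $u$,
respectively. They are thus independent, and their probabilities are $\tau_u(y)$
and $\tau_v(x-y)$. A union bound over $y$ gives \eqref{e:sub}.

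(ii) Let $D^{*k}$ be the $k$-fold convolution of $D$, with $D^{*0}$ the point
mass at $0$. By Minkowski's inequality and \eqref{e:Dmom} (or trivially if
$r=0$),
\begin{equation}
  \sum_{x\in\Zd}|x|^rD^{*k}(x)\le m_rk^r\qquad(k,r\in\Z_+).
\end{equation}
For oriented percolation, a union bound over paths gives
$\tau_n\le p_c^nD^{*n}$, so $M_r(n)\le m_rn^rp_c^n$.

For the contact process, a connection from $(0,0)$ to $(x,t)$ requires a chain of
$k\ge0$ arrows leading from $0$ to $x$, at times $0<t_1<\cdots<t_k\le t$. The
expected number of such chains with $k$ arrows is $(p_ct)^kD^{*k}(x)/k!$.
Therefore
\begin{equation}
  M_r(t)\le m_r\sum_{k=0}^\infty k^r\frac{(p_ct)^k}{k!},
\end{equation}
and the right-hand side is finite and nondecreasing in $t$. Both theorems now
follow from Proposition~\ref{prop:main}.
\end{proof}

\section{Lattice trees: proof of Theorem~\ref{thm:lt}}

For lattice trees, the factorisation of the weight takes the place of
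independence.

\begin{proof}[Proof of Theorem~\ref{thm:lt}]
(i) Given $T\in\Tcal_{u+v}(0,x)$, let $y$ be the vertex reached after $u$ steps
along the path from $0$ to $x$ in $T$. Regard $T$ as rooted at $0$. Let $T''$ be
the subtree formed by $y$ and its descendants, and let $T'$ be the tree obtained
from $T$ by deleting the vertices of $T''$ other than $y$. Then
$T'\in\Tcal_u(0,y)$ and $T''\in\Tcal_v(y,x)$. Each bond of $T$ lies in exactly one
of these two trees, so $W_{p_c}(T)=W_{p_c}(T')W_{p_c}(T'')$. The map
$T\mapsto(y,T',T'')$ is injective, since $T=T'\cup T''$. With translation
invariance, this gives
\begin{equation}
  \tau_{u+v}(x)\le\sum_{y\in\Zd}\ \sum_{T'\in\Tcal_u(0,y)}W_{p_c}(T')
  \sum_{T''\in\Tcal_v(y,x)}W_{p_c}(T'')=(\tau_u*\tau_v)(x).
\end{equation}

(ii) We have $\tau_n(x)\le g_{p_c}<\infty$, and $\tau_n(x)=0$ if
$\|x\|_\infty>nL$. Hence $M_r(n)$ is finite for all $r$ and $n$, and
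Proposition~\ref{prop:main} applies.
\end{proof}

\end{document}
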